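\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Point vortices with variable density]{The point vortex limit for an ideal fluid with variable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the point vortex approximation for the two-dimensional density-dependent Euler equations, when the initial density and background vorticity are flat to a fixed finite order at the vortices. The limit system is locally well posed. Smooth flows with small one-signed vortex cores of arbitrary shape exist on every compact interval of its lifespan and converge to its solution. We also prove that no point vortex solution can start from a point where the density gradient is nonzero.
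\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the motion of concentrated vortices in a plane ideal fluid whose density is not constant. Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain with normal $\nu$. The density $\rho>0$, the velocity $u$ and the pressure $p$ obey
\begin{equation}\label{euler}
\begin{cases}
\dt\rho+u\cdot\na\rho=0,\\
\rho(\dt u+u\cdot\na u)+\na p=0,\\
\diver u=0,
\end{cases}
\end{equation}
with $u\cdot\nu=0$ on $\partial\Omega$. For data in $C^\infty(\Ob)$, with positive density and divergence-free, tangent velocity, there is a unique $C^\infty$ solution on some time interval \cite{Ma,BV}; see \cite{DF} for the whole space. Writing $x^\perp=(-x_2,x_1)$, the vorticity $\om=\curl u=\na^\perp\cdot u$ satisfies
\begin{equation}\label{baro}
\dt\om+u\cdot\na\om=\rho^{-2}\,\na^\perp\rho\cdot\na p .
\end{equation}

When $\rho$ is constant, the vorticity is transported and smooth solutions are global. Marchioro and Pulvirenti \cite{MP83,MP93} proved that one-signed vortices of radius $\eps$ then remain concentrated and follow the point vortex system as $\eps\to0$. Refinements may be found in \cite{BM,CS,DDMW}. The same authors introduced the vortex-wave system \cite{MP91}, in which point vortices interact with a bounded background vorticity. Its uniqueness was proved by Starovoitov \cite{St} and by Lacave and Miot \cite{LM} for a background which is constant near the vortex, and recently by Meyer \cite{Me} for a background which is flat there to an order larger than two.

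To our knowledge, the point vortex approximation has not been justified for \eqref{euler} with a non-constant density. There are three obstacles. First, the flows to be approximated might not exist long enough. The lifespan given by the local theory tends to zero with $\eps$, and no global theory is available; finite-time blow-up has in fact been announced in \cite{Bl}, and in \cite{CLM} with a force. Second, a non-circular core carries a quadrupole of size $\eps^2$ which turns with frequency $\eps^{-2}$. One therefore cannot expect the pressure in \eqref{baro} to converge strongly, even far from the cores. Third, a vortex winds the density into a spiral, on which it exerts a pressure gradient of order $r^{-3}$ at distance $r$. This produces vorticity and strong instabilities \cite{DG}.

The second obstacle disappears if one works with $\eta=\curl(\rho u)$, as in \cite{Fa,Su}. Let $L_\rho=\diver(\rho\na\cdot)$, with the Dirichlet condition. The momentum equation may be written $\dt(\rho u)+\eta u^\perp-\frac12\rho\na|u|^2+\na(p+\rho|u|^2)=0$, whence
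\begin{equation}\label{eta}
\dt\eta+u\cdot\na\eta=\tfrac12\na^\perp\rho\cdot\na|u|^2,\qquad u=\na^\perp L_\rho^{-1}\eta .
\end{equation}
Set $G(x)=\frac1{2\pi}\ln|x|$ and $K=\na^\perp G$. If the flow contains point vortices $z_1,\dots,z_N$ with circulations $\Gamma_j\ne0$, and if $w$ denotes the regular part of $\eta$, we are led to the system
\begin{equation}\tag{VW}\label{VW}
\begin{cases}
\dt\rho+u\cdot\na\rho=0,\\
\dt w+u\cdot\na w=\frac12\na^\perp\rho\cdot\na|u|^2,\\
u=\na^\perp L_\rho^{-1}\big(w+\sum_j\rho(t,z_j)\Gamma_j\delta_{z_j}\big),\\
\dot z_j=\lim_{x\to z_j}\big(u(t,x)-\Gamma_jK(x-z_j)\big).
\end{cases}
\end{equation}
For constant density this is the vortex-wave system.

Throughout the paper we fix distinct points $z_j^0\in\Omega$ and functions $\rho_0,\om_0\in C^\infty(\Ob)$ with $\rho_0>0$. We denote by $u_0$ the divergence-free, tangent field with curl $\om_0+\sum_j\Gamma_j\delta_{z_j^0}$, and we set
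\[
w_0=\rho_0\om_0+\na^\perp\rho_0\cdot u_0,\qquad \bar\rho_j=\rho_0(z_j^0),\qquad \bar w_j=\bar\rho_j\,\om_0(z_j^0).
\]
To a configuration $z=(z_1,\dots,z_N)$ we attach the weight $r(x)=\prod_j|x-z_j|$ and the quantities
\[
[f]_{k,a}=\sum_{l=1}^k\|r^{-a}\na^lf\|_{L^2(\Omega)},\qquad \cN(\rho,w,z)=[\rho]_{5,10}+[w]_{4,10}.
\]

\begin{definition}[Solutions]\label{defsol}
A solution of \eqref{VW} on $[0,T]$ is a triple $(\rho,w,z)$, with $\rho,w\in C^1([0,T]\times\Ob)$ and $z\in C^1([0,T],\Omega^N)$, such that $\rho>0$, the points $z_j(t)$ are distinct, $\cN(\rho,w,z)$ is bounded on $[0,T]$, and \eqref{VW} holds, the first two equations being required for $x\neq z_j(t)$.
\end{definition}

We will see in Section \ref{limit} that the limit in \eqref{VW} exists for such triples. Our only assumption on the data is
\begin{equation}\tag{H}\label{H}
\na^l\rho_0(z_j^0)=0,\quad\na^l\om_0(z_j^0)=0\qquad\text{for }1\le l\le 200,\ 1\le j\le N.
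\end{equation}
We have made no effort to lower the order $200$. No smallness is required, and the ratio $\max\rho_0/\min\rho_0$ is arbitrary.

\begin{theorem}\label{thmwp}
Under assumption \eqref{H}, system \eqref{VW} has a solution with initial value $(\rho_0,w_0,z^0)$ on some interval $[0,T]$, $T>0$. Two such solutions coincide wherever both are defined.
\end{theorem}

We call $T^*\in(0,\infty]$ the supremum of the existence times, and we come to our main purpose, which is to derive \eqref{VW} from \eqref{euler}. The point vortices are replaced by cores $\om^\eps_{j,0}\in C_c^\infty(B(z_j^0,\eps))$, each of one sign, with
\[
\int\om^\eps_{j,0}=\Gamma_j,\qquad\int(x-z_j^0)\,\om^\eps_{j,0}=0 .
\]
Nothing is assumed on their shape or height. We do need the fluid to be homogeneous in a small disc around each core. Let $0\le\chi\le1$ be a smooth radial function, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. For small $\mu>0$ put
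\[
f^\mu(x)=f(x)+\sum_j\chi\Big(\frac{x-z_j^0}\mu\Big)\big(f(z_j^0)-f(x)\big).
\]
Let $(\rho^\eps,u^\eps)$ be the smooth solution of \eqref{euler} with
\begin{equation}\label{data}
\rho^\eps(0)=\rho_0^\mu,\qquad\curl u^\eps(0)=\om_0^\mu+\sum_j\om^\eps_{j,0}.
\end{equation}
We denote by $\om_j^\eps(t)$ the core $\om^\eps_{j,0}$ transported by $u^\eps$, and we define
\[
z_j^\eps=\frac1{\Gamma_j}\int x\,\om_j^\eps\,dx,\qquad w^\eps=\curl(\rho^\eps u^\eps)-\sum_j\bar\rho_j\om_j^\eps .
\]

\begin{theorem}\label{thmconv}
Assume \eqref{H} and let $T<T^*$. There exist $\mu_0,C>0$, independent of the cores, with the following property. If $0<\mu\le\mu_0$ and $0<\eps\le\mu^{20}$, then $(\rho^\eps,u^\eps)$ exists and is smooth on $[0,T]$, and on this interval
\begin{gather}
\supp\om_j^\eps\subset B\big(z_j^\eps,C\sqrt\eps\big),\label{loc}\\
|z^\eps-z|+\|\rho^\eps-\rho\|_{W^{1,4}}+\|w^\eps-w\|_{L^4}\le C\mu.\label{rate}
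\end{gather}
If $\rho_0$ and $\om_0$ are constant near each $z_j^0$, the same holds for all small $\eps$ with $\rho_0,\om_0$ in place of $\rho_0^\mu,\om_0^\mu$ in \eqref{data}, and with $C\eps^2$ in place of $C\mu$ in \eqref{rate}.
\end{theorem}

Some flatness of the density is necessary. In a density gradient the point vortex description fails at once, even locally and in a much larger class.

\begin{theorem}\label{thmno}
Let $\Gamma\ne0$, let $B$ be a disc and let $z\in C^1([0,T],B)$, $T>0$. Let $(\rho,u,p)$ be a $C^1$ solution of \eqref{euler} in $\{(t,x)\in[0,T]\times B:\ x\ne z(t)\}$, whose initial density is the restriction of a function $\varrho\in C^1(B)$. Assume that $v=u-\Gamma K(x-z(t))$ extends continuously to $[0,T]\times B$ and that $\dot z(0)=v(0,z(0))$. Then $\na\varrho(z(0))=0$.
\end{theorem}

Let us describe the proofs. The velocity gradient has size $r^{-2}$ near a vortex, so Gronwall's lemma only bounds the gradient of the flow by $\exp(Ct/r^2)$. In Section \ref{transport} we average over the fast rotation and replace this bound by $Cr^{-2}$. Transport then costs a fixed number of powers of $r$, which \eqref{H} can pay for. This loss does not accumulate, because the regular part of the velocity is estimated without weights. In Section \ref{limit} we deduce a priori and stability estimates for \eqref{VW}, allowing for a small error in the velocity. In Section \ref{cores} we confine the cores and show that $(\rho^\eps,w^\eps,z^\eps)$ solves \eqref{VW} up to such an error. Theorems \ref{thmwp} and \ref{thmconv} follow by a continuity argument. Section \ref{final} contains the proof of Theorem \ref{thmno} and some comments.

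\section{Transport near a point vortex}\label{transport}

Let $0<d<1$. We call $z$ \emph{$d$-separated} if $|z_i-z_j|\ge8d$ for $i\neq j$ and $\dist(z_j,\partial\Omega)\ge4d$. The weight $r$ is then comparable to $\min_j|x-z_j|$. From now on, $C$ and $c$ are positive constants which may depend on $\Omega$, on the fixed data, on the exponents of the weights, and on the parameters $d$, $M$, $T$ below. They are uniform over subintervals of $[0,T]$. Unless otherwise stated, they do not depend on $\eps$, $\mu$ or the cores.

Since $r$ is bounded, $[f]_{k,a}\le C[f]_{k,a'}$ when $a\le a'$. Since $|\na^i(r^{-a})|\le Cr^{-a-i}$ and points are removable for Sobolev spaces, the embedding $H^2\subset L^\infty$ gives
\begin{equation}\label{sob}
\|r^{-a}\na^lf\|_{L^\infty}\le C[f]_{k,a+2},\qquad 1\le l\le k-2 .
\end{equation}
We will also use $H^5\subset C^3(\Ob)$ and $H^4\subset C^2(\Ob)$. We truncate the kernels by setting
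\[
g(x)=\chi(x/d)G(x),\qquad H=\na^\perp g,\qquad\Delta g=\delta_0+q,
\]
where $q\in C_c^\infty(\R^2)$. We write $g_j,H_j,q_j$ for the translates centered at $z_j$.

\begin{definition}\label{adm}
A pair $(V,z)$ is admissible on $[0,T]$, with bound $M$, if:
\begin{enumerate}
\item $V\in C([0,T],C^2(\Ob))$ is divergence-free and tangent to $\partial\Omega$, and $\|V(t)\|_{H^5}\le M$;
\item $z(t)$ is $d$-separated and $\dot z_j=V(t,z_j)$;
\item the maps $t\mapsto\na V(t,z_j(t))$ and $t\mapsto\na^2V(t,z_j(t))$ are $M$-Lipschitz.
\end{enumerate}
We then set $U=V+\sum_j\Gamma_jH_j$.
\end{definition}

The first estimate in the next lemma is the usual consequence of $x\cdot H(x)=0$, see \cite{MP91,LM}. The second one rests on a step of averaging, a method used for a model of vortex confinement in \cite{BM}.

\begin{lemma}\label{shear}
Let $(V,z)$ be admissible. For all $s,t\in[0,T]$, the flow $X_{s,t}$ of $U$ from time $s$ to time $t$ is a measure-preserving diffeomorphism of $\Ob\setminus\{z_j(s)\}_j$ onto $\Ob\setminus\{z_j(t)\}_j$, and
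\[
c\,r(s,x)\le r\big(t,X_{s,t}(x)\big)\le C\,r(s,x),\qquad|\na X_{s,t}(x)|\le C\,r(s,x)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $X(t)$ be a trajectory and $y=X-z_j$. While $|y|<4d$ we have
\[
\dot y=\Gamma_jH(y)+W(t,y),\qquad W(t,y)=V(t,z_j+y)-V(t,z_j).
\]
Hence $\big|\frac d{dt}|y|\big|\le C|y|$. This proves all the assertions except the last one. It also shows that a trajectory either keeps a distance at least $c$ from the vortices, or stays in one disc $B(z_j(t),d)$ on the whole of $[0,T]$. In the first case $\na U$ is bounded along it and there is nothing to prove.

In the second case, let $(R,\theta)$ be the polar coordinates of $y$, let $W_R,W_\theta$ be the polar components of $W$, and let $\gamma=\Gamma_j/2\pi$. Then
\[
\dot R=W_R,\qquad\dot\theta=\gamma R^{-2}+W_\theta/R .
\]
Since $|W|\le CR$ and $|\na W|\le C$, the functions $W_R/R$, $\partial_RW_R$, $\partial_\theta(W_\theta/R)$ and $R\,\partial_R(W_\theta/R)$ are bounded. Write a solution of the linearized system, in the coordinates $(R,\theta)$, as $(R^3\xi,\vartheta)$. We obtain
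\begin{equation}\label{lin}
\dot\vartheta=O(|\xi|+|\vartheta|),\qquad\dot\xi=R^{-3}(\partial_\theta W_R)\,\vartheta+O(|\xi|).
\end{equation}

The only unbounded coefficient is a time derivative, up to bounded terms. Indeed, let $P(t,y)$ be the Taylor polynomial of degree two of $W(t,\cdot)$ at $0$, and set
\[
\beta=\frac{P(t,y)\cdot y}{|y|^2}=\beta_1(t,\theta)+R\,\beta_2(t,\theta).
\]
Here $\beta_1,\beta_2$ are trigonometric polynomials whose coefficients are bounded and Lipschitz in $t$. As $V$ is bounded in $C^3$, we have $R^{-3}\partial_\theta W_R=R^{-2}\partial_\theta\beta+O(1)$. On the other hand, along the trajectory and for almost every $t$,
\[
\dot\beta=\dt\beta+\beta_2\dot R+(\partial_\theta\beta)\,\dot\theta=\gamma R^{-2}\partial_\theta\beta+O(1).
\]
It follows from \eqref{lin} that $\zeta=\xi-\gamma^{-1}\beta\vartheta$ satisfies $|\dot\zeta|+|\dot\vartheta|\le C(|\zeta|+|\vartheta|)$. Therefore $|\xi|+|\vartheta|$ varies by a bounded factor on $[0,T]$. A unit tangent vector has $|\xi|+|\vartheta|\le2R^{-3}$, and any tangent vector has length at most $R(|\xi|+|\vartheta|)$. Since $R$ also varies by a bounded factor, the lemma follows.
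\end{proof}

Consider now a solution of
\begin{equation}\label{tr}
\dt f+U\cdot\na f=S
\end{equation}
away from the vortices. Differentiating $l$ times, we find that the covariant tensor $\na^lf$ satisfies $(\dt+\mathcal L_U)\na^lf=S_l$, where $\mathcal L_U$ is the Lie derivative and
\begin{equation}\label{Sl}
|S_l|\le|\na^lS|+C\sum_{i=2}^l|\na^iU|\,|\na^{l+1-i}f|.
\end{equation}
Pulling back by the flow and using Lemma \ref{shear} for each of the $l$ indices, we get
\begin{equation}\label{duh}
|\na^lf(t,x)|\le\frac C{r(t,x)^{2l}}\Big(|\na^lf(0,X_{t,0}(x))|+\int_0^t|S_l(s,X_{t,s}(x))|\,ds\Big).
\end{equation}
For $l=1$ this only requires $f$, $S$ and their spatial gradients to be continuous.

\begin{lemma}\label{weighted}
Let $(V,z)$ be admissible, with $V$ smooth in space. Let $f$ and $S$ be smooth, satisfy \eqref{tr}, and be locally constant near the vortex trajectories. Then for $1\le k\le6$ and $a\ge0$,
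\[
[f(t)]_{k,a}\le C\Big(1+\int_0^t\|V\|_{H^k}\,ds\Big)\Big([f(0)]_{k,a+70}+\int_0^t[S]_{k,a+70}\,ds\Big).
\]
\end{lemma}

\begin{proof}
We have $|\na^iU|\le Cr^{-1-i}+|\na^iV|$, and $\na^iV$ is bounded for $i\le3$. For $i\ge4$ in \eqref{Sl}, we estimate $\na^iV$ in $L^2$ and the other factor by \eqref{sob}, which is possible because $l+1-i\le l-3$. Thus
\[
\|r^{-a}S_l\|_{L^2}\le[S]_{l,a}+C(1+\|V\|_{H^l})[f]_{l-1,a+l+1},
\]
where $[f]_{0,a}=0$. Since the flow preserves the measure and changes $r$ by a bounded factor, \eqref{duh} yields
\[
\|r^{-a}\na^lf(t)\|_{L^2}\le C[f(0)]_{l,a+2l}+C\int_0^t\Big([S]_{l,a+2l}+(1+\|V\|_{H^l})[f]_{l-1,a+3l+1}\Big)ds .
\]
We conclude by induction on $l$, since $\|V\|_{H^l}\le M$ for $l\le5$ and $\sum_{l=1}^6(3l+1)\le70$.
\end{proof}

\section{Estimates for the limit system}\label{limit}

\subsection{The regular part of the velocity}

Let $z$ be $d$-separated, $\rho>0$ on $\Ob$ and $\cN(\rho,w,z)<\infty$. We define
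\begin{equation}\label{defv}
F=\sum_j\Gamma_j(\rho q_j+\na\rho\cdot\na g_j),\qquad\psi=L_\rho^{-1}(w-F),\qquad v=\na^\perp\psi .
\end{equation}
Since $L_\rho g_j=\rho(z_j)\delta_{z_j}+\rho q_j+\na\rho\cdot\na g_j$, the last two equations of \eqref{VW} become
\[
u=v+\sum_j\Gamma_jH_j,\qquad\dot z_j=v(t,z_j).
\]

We denote by $\cS(M,d)$ the set of triples such that $z$ is $d$-separated and
\[
M^{-1}\le\rho\le M,\qquad\rho(z_j)=\bar\rho_j,\qquad w(z_j)=\bar w_j,\qquad\cN(\rho,w,z)\le M.
\]
On this set $\rho$ is bounded in $H^5$, $w$ is bounded in $H^4$, and by \eqref{sob}
\begin{equation}\label{flat}
|\na\rho|+|\na^2\rho|+|\na w|\le Cr^8 .
\end{equation}
We will also need the stronger quantity
\[
\cN^+=[\rho]_{6,11}+[w]_{5,11}.
\]

For a triple in $\cS(M,d)$ and $\phi=L_\rho^{-1}h$, we have
\begin{equation}\label{ell}
\begin{gathered}
\|\phi\|_{H^{k+2}}\le C\|h\|_{H^k}\quad(0\le k\le4),\qquad\|\phi\|_{W^{2,4}}\le C\|h\|_{L^4},\\
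\|\phi\|_{H^7}\le C\big(\|h\|_{H^5}+\|\rho\|_{H^6}\|h\|_{H^4}\big).
\end{gathered}
\end{equation}
This follows from the energy estimate and from elliptic regularity for $\Delta\phi=(h-\na\rho\cdot\na\phi)/\rho$, because $H^4$ functions are multipliers of $H^k$ for $0\le k\le4$ and $H^5$ is an algebra. The bounds $|\na^ig_j|\le Cr^{-i}$, $i\ge1$, give $\|F\|_{H^4}\le C$ and $\|F\|_{H^5}\le C(1+\cN^+)$. Hence
\begin{equation}\label{vb}
\|v\|_{H^5}\le C,\qquad\|v\|_{H^6}\le C(1+\cN^+).
\end{equation}
The particular values of $\rho$ and $w$ at the vortices play no role in these estimates.

\begin{definition}[Approximate solutions]\label{defapp}
Let $(\rho,w,z)$ be of class $C^1$ on $[0,T]$, with values in $\cS(M,d)$. Let $e\in C([0,T],H^5)$ be divergence-free, tangent to $\partial\Omega$ and constant in $x$ near each $z_j(t)$, with $\|e\|_{H^5}\le1$. Set $V=v+e$ and $U=V+\sum_j\Gamma_jH_j$. We call $(\rho,w,z)$ an approximate solution with error $e$ if
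\begin{equation}\label{app}
\dt\rho+U\cdot\na\rho=0,\qquad\dt w+U\cdot\na w=\tfrac12\na^\perp\rho\cdot\na|U|^2,\qquad\dot z_j=V(t,z_j).
\end{equation}
\end{definition}

A solution of \eqref{VW} starting from $(\rho_0,w_0,z^0)$ is an approximate solution with $e=0$, for suitable $M$ and $d$. Indeed, \eqref{flat} and the equations show that all first derivatives of $\rho$ and $w$, in space and time, vanish at $(t,z_j(t))$. So $\rho(t,z_j(t))=\bar\rho_j$ and $w(t,z_j(t))=\bar w_j$.

\begin{lemma}\label{time}
For an approximate solution we have $\|\dt\rho\|_{H^4}+\|\dt w\|_{H^3}+|\dot z|\le C$, and $(V,z)$ is admissible with bound $C$.
\end{lemma}

\begin{proof}
By \eqref{vb}, $V$ is bounded in $H^5$, so $\dot z$ is bounded. Away from the trajectories, $\dt\rho$ and $\dt w$ are given by \eqref{app}, and
\[
\dt F=\sum_j\Gamma_j\big(q_j\,\dt\rho-\rho\,\dot z_j\cdot\na q_j+\na\dt\rho\cdot\na g_j-\na\rho\cdot(\na^2g_j)\dot z_j\big).
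\]
Apply up to four derivatives to $\dt\rho$, and up to three to $\dt w$ and $\dt F$. In each resulting term, the singular kernels contribute at most $Cr^{-6}$, and they multiply a derivative of $\rho$ or $w$ controlled by $\cN$. The only derivative of $V$ not known to be bounded is $\na^4V\in L^2$, and its coefficient is bounded by \eqref{flat}. Thus $\rho$, $w$ and $F$ are Lipschitz in time with values in $H^4$, $H^3$ and $H^3$ respectively. The identity
\[
L_{\rho(t)}\big(\psi(t)-\psi(s)\big)=(w-F)(t)-(w-F)(s)-\diver\big((\rho(t)-\rho(s))\na\psi(s)\big)
\]
and \eqref{ell} show that $v$ is Lipschitz in time with values in $H^4\subset C^2$. It is also bounded in $C^3$. Since $\na e$ and $\na^2e$ vanish at $z_j$, condition (3) of Definition \ref{adm} holds.
\end{proof}

\subsection{Propagation of regularity and flatness}

\begin{proposition}\label{high}
Consider an approximate solution such that $\rho$ and $w$ are smooth and locally constant near the trajectories, $e$ is smooth in space, and $\|e\|_{H^6}\le1+\cN^+$. If $[\rho(0)]_{6,160}+[w(0)]_{5,160}\le M_0$, then $\cN^+\le C(M_0)$ on $[0,T]$.
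\end{proposition}

\begin{proof}
Set $A(t)=1+\int_0^t\|V\|_{H^6}\,ds$. Lemmas \ref{time} and \ref{weighted} give
\[
[\rho(t)]_{5,90}\le C,\qquad[\rho(t)]_{6,90}\le CA(t).
\]
The derivatives of order at most five of $S=\frac12\na^\perp\rho\cdot\na|U|^2$ are sums of products of $\na^{1+i_1}\rho$, $\na^{1+i_2}U$ and $\na^{i_3}U$, with $i_1+i_2+i_3\le5$. We split $U$ into $V$ and its singular part. The two velocity factors contribute at most $Cr^{-8}$, unless one of them is $\na^iV$ with $i\ge4$. In that case the other one is $O(r^{-3})$ and $1+i_1\le3$, so that \eqref{sob} applies to the density factor. Therefore
\[
[S]_{5,81}\le C\big([\rho]_{6,90}+\|V\|_{H^6}[\rho]_{5,90}\big),
\]
and Lemma \ref{weighted} yields $[w(t)]_{5,11}\le CA(t)$. By \eqref{vb},
\[
\cN^+(t)\le CA(t)\le C+C\int_0^t\cN^+(s)\,ds,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

This bound will be used through the following

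\begin{lemma}\label{cont}
Let $(\rho^n,w^n,z^n)\in\cS(M,d)$ converge to $(\rho,w,z)$ in $L^4\times L^4\times\R^{2N}$, with $\cN^+$ bounded along the sequence. Then $(\rho,w,z)\in\cS(M,d)$ and $\cN(\rho^n,w^n,z^n)\to\cN(\rho,w,z)$.
\end{lemma}

\begin{proof}
By interpolation, $(\rho^n,w^n)$ converges in $H^5\times H^4$. Outside the discs $B(z_j,s)$, $s>0$, the weights $r^{-10}$ converge uniformly. Since $\cN^+$ carries one more power of $r^{-1}$ than $\cN$, the contribution of these discs to $\cN$ is $O(s)$ for large $n$. The same holds for the limit, by Fatou's lemma. It remains to let $s\to0$.
\end{proof}

\subsection{Stability}

We now compare two approximate solutions $(\rho,w,z)$ and $(\hat\rho,\hat w,\hat z)$. A tilde denotes a difference, for instance $\tilde\rho=\rho-\hat\rho$. As in \cite{LM}, we apply Gronwall's lemma to the distance between the vortices together with a norm of the difference of the regular velocities. The weights $r$ and $\hat r$ vanish at different points, so we use \eqref{duh} only outside small discs. Inside them we rely on \eqref{flat}.

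\begin{proposition}\label{stab}
Assume that $z(0)=\hat z(0)$ and that, for some $\kappa>0$,
\[
\|\tilde\rho(0)\|_{L^4}+\|r^{-5}\na\tilde\rho(0)\|_{L^4}+\|\tilde w(0)\|_{L^4}+\sup_{[0,T]}\|\tilde e\|_{W^{1,4}}\le\kappa .
\]
Then $|\tilde z|+\|\tilde\rho\|_{W^{1,4}}+\|\tilde w\|_{L^4}+\|\tilde v\|_{W^{1,4}}\le C\kappa$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $\Theta=|\tilde V|+|\na\tilde V|+|\tilde z|$ and $D=\|\Theta\|_{L^4}$. We fix $t\in[0,T]$ and set
\[
\sigma=\kappa+\int_0^tD(s)\,ds .
\]
Since $W^{1,4}\subset L^\infty$ and $V$ is Lipschitz, we have $|\frac d{ds}\tilde z|\le CD$. Thus $|\tilde z|\le C\sigma$ and $|r-\hat r|\le C\sigma$ on $[0,t]$. We claim that, at time $t$,
\begin{equation}\label{claim}
\|\tilde\rho\|_{W^{1,4}}+\|\tilde w\|_{L^4}+\|\tilde F\|_{L^4}\le C\sigma .
\end{equation}
Let $E=\{x:\ r(t,x)\ge\sigma\}$ and $E_s=X_{t,s}(E)$, where $X$ is the flow of $U$.

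\smallskip\noindent\textbf{Step 1.} The claim holds on $E$.

For $s\le t$, Lemma \ref{shear} gives $r\ge c\sigma$ on $E_s$, hence $\hat r\le Cr$ there. We have $|\na^l\tilde H_j|\le C|\tilde z|\min(r,\hat r)^{-2-l}$ for $l=0,1$. Consequently, on $E_s$,
\[
|\tilde U|+|\na\tilde U|\le C\hat r^{-3}\Theta,\qquad|U|+|\hat U|+|\na U|+|\na\hat U|\le C\hat r^{-2}.
\]
The function $\tilde\rho$ solves \eqref{tr} with $S=-\tilde U\cdot\na\hat\rho$. By \eqref{flat}, $|S|+|\na S|\le C\hat r^5\Theta\le Cr^5\Theta$ on $E_s$. Integrating along the flow and using \eqref{duh} with $l=1$, we find
\begin{equation}\label{drho}
\|\tilde\rho(s)\|_{L^4(E_s)}+\|r^{-3}\na\tilde\rho(s)\|_{L^4(E_s)}\le C\sigma,\qquad s\le t.
\end{equation}
Next, $\tilde w$ solves \eqref{tr} with source
\[
-\tilde U\cdot\na\hat w+\tfrac12\na^\perp\tilde\rho\cdot\na|U|^2+\tfrac12\na^\perp\hat\rho\cdot\na\big(\tilde U\cdot(U+\hat U)\big).
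\]
On $E_s$ this is bounded by $C\Theta+Cr^{-3}|\na\tilde\rho|$, so \eqref{drho} gives $\|\tilde w(t)\|_{L^4(E)}\le C\sigma$. Finally, $|\tilde F|\le C(|\tilde\rho|+|\tilde z|+r^{-1}|\na\tilde\rho|)$ on $E$, and we use \eqref{drho} once more.

\smallskip\noindent\textbf{Step 2.} The claim holds on $\Omega\setminus E$.

A point of this set is within distance $C\sigma$ of both $z_j$ and $\hat z_j$, for some $j$. Since $\rho(z_j)=\hat\rho(\hat z_j)$ and $w(z_j)=\hat w(\hat z_j)$, we have $|\tilde\rho|+|\tilde w|\le C\sigma$ there. By \eqref{flat}, the quantities $\na\rho$, $\na\hat\rho$, $\na\rho\cdot\na g_i$ and $\na\hat\rho\cdot\na\hat g_i$ are all $O(\sigma)$ at this point. This proves \eqref{claim}.

\smallskip\noindent\textbf{Step 3.} We have $L_\rho\tilde\psi=\tilde w-\tilde F-\diver(\tilde\rho\na\hat\psi)$. By \eqref{ell} and \eqref{claim}, $\|\tilde v(t)\|_{W^{1,4}}\le C\sigma$. Hence $D(t)\le C\kappa+C\int_0^tD\,ds$ for every $t$. Gronwall's lemma gives $\sigma\le C\kappa$, which proves the proposition.
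\end{proof}

\section{Concentrated vortices}\label{cores}

\subsection{Confinement of a core}

The next lemma combines the estimates of \cite{MP93,ISG,BM} on the moment of inertia and on the radial velocity with an iteration of De Giorgi type. The iteration removes the need for a bound on the height of the vorticity.

\begin{lemma}\label{conf}
Let $\om$ be a smooth, compactly supported, one-signed solution of
\[
\dt\om+\diver\big((K*\om+b)\om\big)=0
\]
on $[0,T']\times\R^2$, where $T'\le T$. Assume that $b(t,\cdot)$ is $L$-Lipschitz on a disc containing $\supp\om(t)$. Let $\Gamma=\int\om\neq0$ and $z=\Gamma^{-1}\int x\om$, and suppose that $\supp\om(0)\subset B(z(0),\eps)$ with $\eps\le1$. Then
\[
I(t):=\int|x-z(t)|^2|\om|\,dx\le C\eps^2,\qquad\supp\om(t)\subset B\big(z(t),C\sqrt\eps\big),
\]
where $C$ depends only on $\Gamma$, $L$ and $T$.
\end{lemma}

\begin{proof}
After a reflection we may assume $\om\ge0$. Since $K$ is odd and $x\cdot K(x)=0$, we have $\dot z=\Gamma^{-1}\int b\,\om$ and $\dot I\le2LI$. So $I\le I_*:=\Gamma\eps^2e^{2LT}$. From now on we take $z(t)$ as the origin.

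Let $h=A\sqrt\eps$, where $A\ge e^{LT}$ and $A^4\ge4^5T\Gamma e^{6LT}$. Define $R(t)$ by
\[
\dot R=2LR+8I_*h^{-3},\qquad R(0)=2h,
\]
so that $R\le C\sqrt\eps$. For $k\ge0$, let $R_k=R-2^{-k}h\ge h$ and $m_k=\sup_t\int_{|x|>R_k}\om$. It suffices to prove that
\begin{equation}\label{mk}
m_k\le4^{1-k}I_*h^{-2}\qquad\text{for all }k .
\end{equation}
For $k=0,1$ this is Chebyshev's inequality. Assume that it holds up to some $k\ge1$. We split $\om$ into its restrictions $\om^{\rm in}$ to $\{|y|\le R_{k-1}\}$ and $\om^{\rm out}$ to the complement.

Let $|x|>R_k$. For $1\le i\le k-1$, the annulus $\{R_{i-1}<|y|\le R_i\}$ has mass at most $m_{i-1}$ and lies at distance at least $2^{-i-1}h$ from $x$. Together these annuli contribute at most $32I_*/(2\pi h^3)$ to $|K*\om^{\rm in}(x)|$. For $|y|\le R_0$ we have $|x-y|\ge h/2$, and therefore
\[
\Big|\frac x{|x|}\cdot K(x-y)+\frac{x\cdot y^\perp}{2\pi|x|^3}\Big|\le\frac{|y|}{2\pi}\Big|\frac1{|x-y|^2}-\frac1{|x|^2}\Big|\le\frac{12|y|^2}{2\pi h^3}.
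\]
Moreover $|\int_{|y|\le R_0}y\,\om|=|\int_{|y|>R_0}y\,\om|\le I_*/h$. Altogether,
\[
\frac x{|x|}\cdot K*\om^{\rm in}(x)\le\frac{45}{2\pi}\,\frac{I_*}{h^3}\le\frac{8I_*}{h^3}.
\]
If in addition $x\in\supp\om$, then $|b(x)-\dot z|\le L(|x|+\sqrt{I_*/\Gamma})\le2L|x|$.

Let $\Phi(x)=\frac12(|x|-R_k)_+^2$ and $J=\int\Phi\,\om$, so that $J(0)=0$. The field $\na\Phi$ is $1$-Lipschitz. Symmetrizing the self-interaction of $\om^{\rm out}$ and using the equation for $R$, we get
\[
\dot J\le\frac12\iint\big(\na\Phi(x)-\na\Phi(y)\big)\cdot K(x-y)\,\om^{\rm out}(x)\om^{\rm out}(y)+4LJ\le\frac{m_{k-1}^2}{4\pi}+4LJ .
\]
Since $\Phi\ge\frac124^{-k-1}h^2$ for $|x|>R_{k+1}$, it follows that
\[
m_{k+1}\le Te^{4LT}\,4^{k+1}h^{-2}m_{k-1}^2\le4^{-k}I_*h^{-2}\cdot4^5Te^{4LT}I_*h^{-4}.
\]
The last factor is at most $1$ by the choice of $A$, and \eqref{mk} is proved.
\end{proof}

\subsection{Euler flows are approximate solutions}

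We assume \eqref{H} and $\eps\le\mu^{20}$, with $\mu$ small. We begin with the data.

\begin{lemma}\label{init}
We have $[\rho^\eps(0)]_{6,160}+[w^\eps(0)]_{5,160}\le C$ and
\[
\|\rho^\eps(0)-\rho_0\|_{L^4}+\|r^{-5}\na(\rho^\eps(0)-\rho_0)\|_{L^4}+\|w^\eps(0)-w_0\|_{L^4}\le C(\mu+\eps^2).
\]
The term $\mu$ may be omitted if $\rho_0^\mu=\rho_0$ and $\om_0^\mu=\om_0$.
\end{lemma}

\begin{proof}
We have $w^\eps(0)=\rho_0^\mu\om_0^\mu+\na^\perp\rho_0^\mu\cdot u^\eps(0)$. By \eqref{H},
\[
|\na^l\rho_0^\mu|+|\na^l\om_0^\mu|\le Cr^{201-l},\qquad 1\le l\le6,
\]
uniformly in $\mu$. The differences $\rho_0^\mu-\rho_0$ and $\om_0^\mu-\om_0$ obey the same bounds, also for $l=0$, and are supported in $\{r\le C\mu\}$. On the support of $\na\rho_0^\mu$ we have $|x-z_j^0|\ge2\eps$ for all $j$. There $|\na^lu^\eps(0)|\le Cr^{-1-l}$ for $l\le5$. There also, a Taylor expansion of the Green function of $\Omega$ and the two conditions on the cores give
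\[
|u^\eps(0)-u_0|\le C\eps^2r^{-3}+C\|\om_0^\mu-\om_0\|_{L^\infty}.
\]
Both estimates follow.
\end{proof}

In the rest of this subsection we drop the superscript $\eps$. We fix $T$, and $M,d$ such that $(\rho_0,w_0,z^0)\in\cS(M-2,2d)$. Let $P_j(t)$ be the image of the open disc $B(z_j^0,2\mu)$ by the flow of $u$. By \eqref{eta}, the pair $(\rho,w)$ solves the first two equations of \eqref{VW} with the smooth velocity $u$. Hence $\rho=\bar\rho_j$ and $w=\bar w_j$ on $P_j(t)$.

Set $\lambda=\mu^2$, so that $\eps\le\lambda^{10}$, and $I=\sum_j\int|x-z_j|^2|\om_j|$. Let $\tau$ be the supremum of the times $t\le T$ such that, on $[0,t]$, the smooth solution exists, $(\rho,w,z)\in\cS(M,d)$, and
\begin{equation}\label{boot}
\supp\om_j\subset B(z_j,\lambda),\qquad B(z_j,4\lambda)\subset P_j,\qquad I\le\lambda^{17}.
\end{equation}
By Lemmas \ref{init} and \ref{cont}, we have $\tau>0$ if $\mu$ is small.

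\begin{proposition}\label{main}
For $\mu$ small enough, the solution is smooth on $[0,\tau]$. On this interval \eqref{loc} holds, $\cN^+\le C$, and $(\rho,w,z)$ is an approximate solution with
\[
\|e\|_{H^5}\le C\eps^2\mu^{-32}.
\]
If $\tau<T$, then either $\cN(\tau)=M$ or $z(\tau)$ is not $\frac32d$-separated.
\end{proposition}

\begin{proof}
In the first three steps we work on compact subintervals of $[0,\tau)$.

\smallskip\noindent\textbf{Step 1.} Decomposition of the velocity.

Let $E_j=G*\om_j-\Gamma_jG(\cdot-z_j)$ and $\chi_j=\chi((\cdot-z_j)/\lambda)$. Since $z_j$ is the center of $\om_j$, Taylor's formula gives $|\na^lE_j|\le CI\lambda^{-2-l}$ outside $B(z_j,2\lambda)$, for $l\le6$. The density equals $\bar\rho_j$ on the support of $\chi_j$. Hence, with $\psi$ given by \eqref{defv}, the stream function of $u$ is
\begin{equation}\label{dec}
\psi+\sum_j(\Gamma_jg_j+\chi_jE_j)+\phi,\qquad\phi=-L_\rho^{-1}\sum_j\bar\rho_j\big(2\na\chi_j\cdot\na E_j+E_j\Delta\chi_j\big).
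\end{equation}
By \eqref{ell},
\begin{equation}\label{phi}
\|\phi\|_{H^6}\le CI\lambda^{-9},\qquad\|\phi\|_{H^7}\le CI\lambda^{-9}(1+\cN^+).
\end{equation}
On $B(z_j,2\lambda)$, formula \eqref{dec} says that $u=K*\om_j+b$, where $b=v+\na^\perp\phi$. This field is bounded in $C^3$ by \eqref{vb}, \eqref{boot} and \eqref{phi}. Lemma \ref{conf} now gives \eqref{loc} and $I\le C\eps^2$. For small $\mu$, this improves the first and third conditions in \eqref{boot} by a factor $2$.

\smallskip\noindent\textbf{Step 2.} Definition of the error.

We have $\dot z_j=\Gamma_j^{-1}\int b\,\om_j=b(z_j)+O(I)$. Thus $c_j:=\dot z_j-v(z_j)$ is $O(I\lambda^{-9})$. Let $\ell_j$ be the affine function vanishing at $z_j$ with $\na^\perp\ell_j=c_j$, and set
\[
e=\na^\perp\Big(\phi+\sum_j\chi_j(\ell_j-\phi)\Big).
\]
Then $e=c_j$ near $z_j$, so that $\dot z_j=V(z_j)$ with $V=v+e$. By \eqref{dec}, $U=u$ outside the discs $B(z_j,3\lambda)$. As $\na\rho$ and $\na w$ vanish on $B(z_j,4\lambda)$, equations \eqref{app} hold. By \eqref{phi},
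\[
\|e\|_{H^5}\le C\eps^2\lambda^{-16},\qquad\|e\|_{H^6}\le C\eps^2\lambda^{-16}(1+\cN^+),
\]
and $\eps^2\lambda^{-16}\le\lambda^4$. For small $\mu$ we therefore have an approximate solution. Proposition \ref{high} and Lemma \ref{init} give $\cN^+\le C$.

\smallskip\noindent\textbf{Step 3.} Persistence of the homogeneous discs.

The open sets $P_i$ are disjoint. By \eqref{boot}, the points of $\partial P_j$ lie outside all the discs $B(z_i,4\lambda)$, so they move with the velocity $U$. They start at distance $2\mu$ from $z_j^0$. By Lemma \ref{shear}, they remain at distance at least $c\mu$ from $z_j$. Hence $B(z_j,5\lambda)\subset P_j$ for small $\mu$, which improves the second condition in \eqref{boot}.

\smallskip\noindent\textbf{Step 4.} Continuation.

In this step only, constants may depend on $\eps$, $\mu$ and the cores. On $[0,\tau)$, $\rho$ is bounded in $C^3$ and $w$ in $C^2$. Each $\om_j$ is bounded and is transported by $K*\om_j+b$, with $b$ Lipschitz. The classical inequality $\|\na K*\om_j\|_{L^\infty}\le C\ln(2+\|\na\om_j\|_{L^\infty})$, see \cite{MB}, then shows that $\na\om_j$ is bounded. Thus $\eta$ is uniformly Lipschitz.

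Fix $0<\alpha<1$ and let $Y_k=\|\rho\|_{C^{k+1,\alpha}}+\|\eta\|_{C^{k,\alpha}}$. We have just bounded $Y_0$. If $Y_{k-1}$ is bounded, the Schauder estimates bound $u$ in $C^{k,\alpha}$ and give $\|u\|_{C^{k+1,\alpha}}\le C(1+Y_k)$. The H\"older estimates for the transport of $\rho$ and for \eqref{eta} are then linear in the highest norm: $Y_k(t)\le C+C\int_0^tY_k\,ds$. So all the $Y_k$ are bounded. The solution is therefore smooth up to time $\tau$, and it extends beyond $\tau$ by the local existence theorem.

By Steps 1 and 3, \eqref{boot} remains true slightly after $\tau$, and $\cN$ is continuous there. The bounds on $\rho$ and the values of $\rho,w$ at $z_j$ are preserved. If $\tau<T$, then the bound on $\cN$ or the separation must be saturated at time $\tau$.
\end{proof}

\subsection{Proof of Theorems \ref{thmwp} and \ref{thmconv}}

Uniqueness in Theorem \ref{thmwp} follows from Proposition \ref{stab}, with $e=\hat e=0$ and $\kappa\to0$.

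For existence, we take $T=1$, $\mu_n\to0$, $\eps_n=\mu_n^{20}$ and any cores. Let $(\rho^n,w^n,z^n)$ and $\tau_n$ be the corresponding triples and times. Suppose that $\tau_n\to0$ along a subsequence. By Lemmas \ref{time} and \ref{init}, the triples at time $\tau_n$ converge to $(\rho_0,w_0,z^0)$. By Lemma \ref{cont}, for large $n$ we have $\cN(\tau_n)<M$, and $z^n(\tau_n)$ is $\frac32d$-separated. This contradicts Proposition \ref{main}. Hence $\tau_n\ge T_0>0$ for large $n$.

By Proposition \ref{stab} and Lemma \ref{init}, the sequence $(\rho^n,w^n,z^n)$ is Cauchy in $L^4\times L^4\times\R^{2N}$, uniformly on $[0,T_0]$. By interpolation it converges in $C([0,T_0],H^5\times H^4\times\R^{2N})$, and by Lemma \ref{cont} the limit takes values in $\cS(M,d)$. In the same way $v^n$ converges in $C([0,T_0],C^1(\Ob))$, and passing to the limit in \eqref{defv} identifies its limit with $v$. The errors tend to zero. The expressions for $\dt\rho^n$ and $\dt w^n$ in \eqref{app} converge locally uniformly away from the trajectories, and they are $O(r^5)$ by \eqref{flat}. So they converge uniformly. The limit is thus of class $C^1$ and solves \eqref{VW}, which proves Theorem \ref{thmwp}.

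Let now $T<T^*$. We choose $M$ and $d$ such that the solution of \eqref{VW} stays in $\cS(M-2,2d)$ on $[0,T]$. Propositions \ref{main} and \ref{stab} and Lemma \ref{init} give, on $[0,\tau]$,
\begin{equation}\label{fin}
|z^\eps-z|+\|\rho^\eps-\rho\|_{W^{1,4}}+\|w^\eps-w\|_{L^4}\le C\big(\mu+\eps^2\mu^{-32}\big)\le C\mu .
\end{equation}
We claim that $\tau=T$ when $\mu\le\mu_0$, for some $\mu_0$ independent of $\eps$ and of the cores. Otherwise there are $\mu_n\to0$, $\eps_n\le\mu_n^{20}$ and cores such that $\tau_n<T$ and $\tau_n\to t\in[0,T]$. By \eqref{fin}, the triples at time $\tau_n$ converge to $(\rho,w,z)(t)$. Lemma \ref{cont} then contradicts the last assertion of Proposition \ref{main}, as before. This proves \eqref{loc} and \eqref{rate}.

Finally, if $\rho_0$ and $\om_0$ are constant near each $z_j^0$, we fix $\mu\le\mu_0$ so small that $\rho_0^\mu=\rho_0$ and $\om_0^\mu=\om_0$. The term $\mu$ is then absent from the middle member of \eqref{fin}, and we obtain the bound $C\eps^2$ for all $\eps\le\mu^{20}$. The proof of Theorem \ref{thmconv} is complete. \qed

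\section{Final remarks and comments}\label{final}

\subsection{A point vortex in a density gradient}

We prove Theorem \ref{thmno} by zooming in on the vortex. For small $h>0$, set $t=h^2s$ and $x=z(h^2s)+hy$, with $0\le s\le1$ and $y\ne0$. Write $a=z(0)$ and define
\[
A_h=h(u-\dot z),\qquad B_h=h\big(u-v(0,a)\big),\qquad\rho=\varrho(a)+h\sigma_h .
\]
Since $v$ and $\dot z$ are continuous and $\dot z(0)=v(0,a)$, both $A_h$ and $B_h$ equal $\Gamma K(y)+o(h)$, uniformly on compact sets. Equations \eqref{euler} become $\diver A_h=0$ and
\[
\partial_s\sigma_h+A_h\cdot\na\sigma_h=0,\qquad\rho\,(\partial_s+A_h\cdot\na)B_h=-\na(h^2p).
\]
The characteristics of $A_h$ converge to those of $\Gamma K$. Hence $\sigma_h$ converges, uniformly on compact sets, to
\[
\sigma(s,y)=\na\varrho(a)\cdot Q\Big(-\frac{\Gamma s}{2\pi|y|^2}\Big)y,
\]
where $Q(\theta)$ is the rotation of angle $\theta$.

Let $\zeta\in C_c^\infty((0,1)\times(\R^2\setminus\{0\}))$. Testing the momentum equation with $\na^\perp\zeta$, we obtain
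\[
\iint\big(\varrho(a)+h\sigma_h\big)\,\Gamma K\cdot(\partial_s+\Gamma K\cdot\na)\na^\perp\zeta\,dy\,ds=o(h).
\]
The contribution of $\varrho(a)$ vanishes, because $K\cdot\na K=-y/(4\pi^2|y|^4)$ is a gradient. We divide by $h$, let $h\to0$, and integrate by parts using $(\partial_s+\Gamma K\cdot\na)\sigma=0$. This gives $\curl(\sigma y/|y|^4)=0$, which means that $\sigma(s,\cdot)$ is radial. It is also odd, so it vanishes, and $\na\varrho(a)=0$. \qed

\subsection{The case of constant density}

If $\rho_0$ is constant and $\om_0=0$, then \eqref{VW} is the classical point vortex system in $\Omega$, and Theorem \ref{thmconv} gives localization at the radius $C\sqrt\eps$ for cores of any height. In \cite{BM} the radius is $\eps^\beta$ with $\beta<1/2$ and the height is bounded by a power of $1/\eps$, but times of order $|\ln\eps|$ are reached. For constant density, the uniqueness theorem of \cite{Me} requires much less of $\om_0$ than Theorem \ref{thmwp}.

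\subsection{What is left open}

Theorems \ref{thmwp} and \ref{thmno} show that flatness of the density to a finite order suffices, when the background vorticity is flat too, and that flatness to order one is necessary. We do not know the optimal order.

When the data are flat but not locally constant, Theorem \ref{thmconv} modifies them in discs of radius $3\mu$, by $O(\mu^{201})$ in the uniform norm. We do not know whether this can be avoided. Without it the density would vary inside the cores, where we have no control of the stretching.

Finally, we do not know whether $T^*$ can be finite because a density variation reaches a vortex. By Lemma \ref{shear}, this cannot happen while the vortices stay separated and $\cN$ remains bounded.

\end{document}
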